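\documentclass[10pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage[textwidth=16cm,textheight=22cm,centering]{geometry}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{asu}[thm]{Assumption}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\rL}{\mathrm L}
\newcommand{\rH}{\mathrm H}
\newcommand{\rC}{\mathrm C}
\newcommand{\D}{\mathsf D}
\newcommand{\cV}{\mathcal V}
\newcommand{\cH}{\mathcal H}
\newcommand{\cG}{\mathcal G}
\newcommand{\cU}{\mathcal U}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cR}{\mathcal R}
\newcommand{\cP}{\mathcal P}
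\newcommand{\dd}{\,\mathrm d}
\newcommand{\divH}{\operatorname{div}_{\rH}}
\newcommand{\nablaH}{\nabla_{\rH}}
\newcommand{\DeltaH}{\Delta_{\rH}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\app}{\mathrm{app}}

\title[Primitive equations with physical vacuum by contraction]{Smooth solutions of the compressible primitive equations with physical vacuum by the contraction principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Compressible primitive equations, free boundary, physical vacuum, hydrostatic Lagrangian coordinates, effective viscous flux}

\begin{document}

\begin{abstract}
We give a short proof of Z\"ochling's theorem on local existence and uniqueness of smooth solutions to the viscous compressible primitive equations with a physical vacuum free boundary. The known proof uses Nash--Moser iteration. We show that no derivative is lost if one follows the vertically averaged velocity and computes the speed of the surface from the averaged viscous flux. One contraction in a fixed Sobolev space then gives the solution, and its smoothness follows from translation invariance without higher order estimates.
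\end{abstract}
\maketitle

\section{Introduction}

On planetary scales the atmosphere is a thin layer, and its pressure $p$ and density $\varrho$ are related to good accuracy by the hydrostatic law
\begin{equation*}
 \partial_zp=-g\varrho .
\end{equation*}
For a polytropic gas this law makes the density vanish at a finite height $H$. The graph of $H$ moves with the gas and separates it from vacuum. The compressible primitive equations thus become a free boundary problem whose momentum equation degenerates at the boundary.

Z\"ochling \cite{Z} proved that this problem, with constant viscosity and the full traction condition, has a unique local smooth solution for smooth compatible data. We reprove his result, stated as Theorem~\ref{thm:main}, under the same hypotheses. The obstacle is that the flattened viscosity contains $\nablaH^2H$, while $H$ solves a transport equation driven by $\divH v$, where $v$ is the horizontal velocity. The argument of \cite{Z}, which is the only earlier proof we know, combines Alinhac's good unknown \cite{Alinhac}, a modified height estimated in $\rH^{1/2}$, tame estimates of every order and the Nash--Moser theorem. None of these is needed here.

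Our proof has three steps. First, along the flow of the vertical mean of $v$, the height is driven only by $\int_0^H(H-z)\divH v\dd z$. The momentum equation gives a Cauchy--Riemann equation for a complex quantity whose real part is a multiple of this integral. The integral is therefore as regular as $v$ itself, and the system takes the form
\begin{equation*}
 \Phi_t=K(\Phi,V)+M(\Phi,V)V_t,\qquad V_t=N(\Phi,V),
\end{equation*}
where $\Phi$ describes the surface and $K,M,N$ are smooth maps between fixed spaces. Second, after one differentiation in time this is an ordinary differential equation coupled to a linear parabolic equation. Picard iteration solves it, with smooth dependence on the data. Third, translates of the solution are solutions with translated data, so smooth dependence yields smoothness in time and in the horizontal variables. The equation then gives vertical smoothness.

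Several ingredients come from earlier work. The closest is \cite{Z}. In the linearized estimates there, the vertical mean appears as the transport velocity of the height, and testing with the density produces a two-dimensional Lam\'e system for a weighted average. Our identity \eqref{eq:gain} is a nonlinear first order version of that observation. We also follow \cite{Z} in using Lions' theorem with a weighted pivot space, and \cite{Lindblad,Z} in using an approximate solution and a delay in time. The relation between divergence, vorticity and acceleration behind \eqref{eq:gain} is familiar from the effective viscous flux of Hoff \cite{Hoff}. The flow of the vertical mean was introduced for the primitive equations on a fixed domain by Hieber, Iida, Roy and Z\"ochling \cite{HIRZ}, following the Lagrangian approach to compressible fluids in \cite{Danchin}. The vertical coordinate $z/H$ is in the spirit of Phillips' $\sigma$-coordinate \cite{Phillips} and was used for this model in \cite{LT,LTX}. Obtaining regularity from smooth dependence on parameters is Angenent's trick \cite{Angenent}, see also \cite{EPS}. What we add is that these ideas together remove the derivative loss from the nonlinear problem.

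Without the hydrostatic approximation, local theories for a physical vacuum are given in \cite{CS,JM} for the Euler equations and in \cite{GWW} for the Navier--Stokes equations. The mathematical study of the primitive equations goes back to \cite{LTW}, and the incompressible system on a fixed domain is globally well posed \cite{CT}. For the compressible system on a fixed domain we refer to \cite{LT,HIRZ}. Liu, Titi and Xin \cite{LTX} proved stability of the equilibrium for the free boundary problem with a modified viscosity.

Sections~\ref{sec:setting} and~\ref{sec:main} state the problem and the theorem. Section~\ref{sec:transformation} introduces the coordinates. In Section~\ref{sec:picard} we derive the gain of one derivative and carry out the contraction, and Section~\ref{sec:proof} completes the proof. Apart from Sobolev embeddings and calculus in Banach spaces, we use only Korn's inequality, Lions' theorem on linear parabolic equations and Borel's lemma.

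\section{Setting of the problem}\label{sec:setting}

Let $\T=\R/\mathbb Z$ and $\mu,\mu'>0$. At time $t$ the gas fills
\begin{equation*}
 \Omega_H(t)=\{(x,z)\mid x\in\T^2,\ 0<z<H(t,x)\}
\end{equation*}
and has horizontal velocity $v\in\R^2$ and vertical velocity $w$. The subscript $\rH$ marks horizontal operators, $(\nablaH v)_{ij}=\partial_{x_j}v_i$ and $\Delta=\DeltaH+\partial_z^2$. We set
\begin{equation*}
 \mathbb S(G)=\mu(G+G^\top)+(\mu'-\mu)(\tr G)I_2
 \ \text{ and }\
 \mathcal Lv=\mu\Delta v+\mu'\nablaH\divH v=\divH\mathbb S(\nablaH v)+\mu\partial_z^2v .
\end{equation*}
As in \cite{Z}, we take $p=\varrho^2$ and $g=1$, so that $\varrho=(H-z)/2$. Conservation of mass and momentum then reduce to
\begin{equation}\label{eq:system}
 \left\{\begin{aligned}
 \partial_tH+\frac1H\divH\int_0^H(H-z)v\dd z&=0&&\text{on }\T^2,\\
 \frac{H-z}2\bigl(\partial_tv+v\cdot\nablaH v+w\partial_zv+\nablaH H\bigr)-\mathcal Lv&=0&&\text{in }\Omega_H(t),\\
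 H(0)=H_0\ \text{ and }\ v(0)&=v_0,
 \end{aligned}\right.
\end{equation}
where the vertical velocity is defined by
\begin{equation}\label{eq:w}
 (H-z)w=\frac zH\divH\int_0^H(H-s)v(t,x,s)\dd s-\int_0^z\divH\bigl((H-s)v(t,x,s)\bigr)\dd s .
\end{equation}
The surface is free of traction and the gas slips along the bottom, that is,
\begin{equation}\label{eq:bc}
 \bigl(\mu\partial_zv-\mathbb S(\nablaH v)\nablaH H\bigr)\big|_{z=H}=0
 \ \text{ and }\ \partial_zv|_{z=0}=0 .
\end{equation}

\section{Main result}\label{sec:main}

Solve the two equations in \eqref{eq:system} for $\partial_tH$ and $\partial_tv$, differentiate repeatedly in time and set $t=0$. This defines recursively the formal derivatives $H_j=\partial_t^jH|_{t=0}$ on $\T^2$ and $v_j=\partial_t^jv|_{t=0}$ in $\Omega_{H_0}$. Our hypothesis is that of \cite{Z}.

\begin{asu}[Smooth compatibility]\label{asu}
We have $\min H_0>0$, and $H_j\in\rC^\infty(\T^2)$ and $v_j\in\rC^\infty(\overline{\Omega_{H_0}})^2$ for all $j\geq0$. All time derivatives of order $j\geq0$ of the two left-hand sides in \eqref{eq:bc}, computed formally from these functions, vanish at $t=0$.
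\end{asu}

\begin{thm}\label{thm:main}
Under Assumption~\ref{asu} there is $T>0$ such that \eqref{eq:system}--\eqref{eq:bc} has exactly one solution with
\begin{equation*}
 H\in\rC^\infty([0,T]\times\T^2),\quad H\geq\tfrac12\min_{\T^2}H_0
 \ \text{ and }\
 v\in\rC^\infty\bigl([0,T]\times\overline{\Omega_H(t)}\bigr)^2 .
\end{equation*}
\end{thm}

\begin{rem}
To construct the solution we use only the smoothness of $H_0,v_0,v_1$ and the conditions \eqref{eq:bc} at $t=0$. The other compatibility conditions serve to show that it is smooth.
\end{rem}

\section{Transformation to the fixed domain}\label{sec:transformation}

Let $\Omega=\T^2\times(0,1)$ with coordinates $(y,\sigma)$, and write $\overline f=\int_0^1f\dd\sigma$. In this section $(H,v)$ is any smooth pair with $H>0$, defined on a time interval containing $0$. It need not be a solution. We denote by $e_H$ and $e_v$ the left-hand sides of the two equations in \eqref{eq:system}, with $(H-z)w$ given by \eqref{eq:w}.

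Let $X(t,y)=y+\xi(t,y)$ be the flow of $b=H^{-1}\int_0^Hv\dd z$, with $\xi(0)=0$. We define
\begin{equation*}
 \eta=H\circ X,\quad \phi(t,y,\sigma)=\bigl(X(t,y),\sigma\eta(t,y)\bigr)
 \ \text{ and }\ V=v\circ\phi ,
\end{equation*}
so that $\xi_t=\overline V$. We call $(\xi,\eta,V)$ the \emph{transform} of $(H,v)$. Conversely, let $(\xi,\eta,V)$ be smooth with $\eta>0$, $|\nablaH\xi|\leq\frac12$, $\xi_t=\overline V$ and $\xi(0)=0$. Then $X$ and $\phi$ are diffeomorphisms at each time, and the triple is the transform of $(\eta\circ X^{-1},V\circ\phi^{-1})$.

Put $\D_j=\sum_k[(I_2+\nablaH\xi)^{-1}]_{kj}\partial_{y_k}$, so that $\D_j(f\circ X)=(\partial_{x_j}f)\circ X$. The gradient $\D$ and the divergence $\D\cdot{}$ are formed with these operators. The chain rule gives
\begin{equation}\label{eq:chain}
 \begin{gathered}
 (\partial_zv)\circ\phi=\frac1\eta V_\sigma,\qquad
 (\partial_tv)\circ\phi=V_t-(\D V)\overline V-\frac\sigma\eta(H_t\circ X)V_\sigma,\\
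 G:=(\nablaH v)\circ\phi=\D V-\frac\sigma\eta V_\sigma\otimes\D\eta .
 \end{gathered}
\end{equation}
Define the horizontal stress $S$ and the vertical flux $F$ by
\begin{equation}\label{eq:SF}
 S=\mathbb S(G)\ \text{ and }\ F=\frac\mu\eta V_\sigma-\sigma S\,\D\eta .
\end{equation}
Then
\begin{equation}\label{eq:visc}
 \eta\,(\mathcal Lv)\circ\phi=\eta\,\D\cdot S-\sigma S_\sigma\D\eta+\frac\mu\eta V_{\sigma\sigma}
 =\D\cdot(\eta S)+F_\sigma .
\end{equation}

For the height, Leibniz' rule gives $e_H=H_t+b\cdot\nablaH H+H^{-1}\int_0^H(H-z)\divH v\dd z$. Hence
\begin{equation}\label{eq:E1}
 E_1:=\eta_t+\eta\,\overline{(1-\sigma)\tr G}=e_H\circ X .
\end{equation}

For the vertical transport we set $m(\sigma)=\D\cdot\bigl(\eta^2\int_0^\sigma(1-s)V\dd s\bigr)$. By Leibniz' rule in \eqref{eq:w} and the definition of $e_H$,
\begin{equation*}
 [(H-z)w]\circ\phi=\sigma m(1)-m(\sigma)+\sigma(1-\sigma)\eta V\cdot\D\eta
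 \ \text{ and }\ \eta\,H_t\circ X=\eta E_1-m(1).
\end{equation*}
By \eqref{eq:chain}, the coefficient of $V_\sigma$ in $(1-\sigma)(\partial_tv+v\cdot\nablaH v+w\partial_zv)\circ\phi$ is therefore
\begin{equation*}
 \frac{[(H-z)w]\circ\phi}{\eta^2}-\frac{\sigma(1-\sigma)}\eta\bigl(H_t\circ X+V\cdot\D\eta\bigr)
 =\frac{\sigma(2-\sigma)m(1)-m(\sigma)}{\eta^2}-\frac{\sigma(1-\sigma)}\eta E_1 .
\end{equation*}
We collect the first order terms in
\begin{equation*}
 \cC=(1-\sigma)\bigl((\D V)(V-\overline V)+\D\eta\bigr)+\frac{\sigma(2-\sigma)m(1)-m(\sigma)}{\eta^2}V_\sigma
\end{equation*}
and obtain
\begin{equation}\label{eq:E2}
 E_2:=(1-\sigma)V_t+\cC-\frac2{\eta^2}\bigl(\D\cdot(\eta S)+F_\sigma\bigr)
 =\frac2\eta\,e_v\circ\phi+\frac{\sigma(1-\sigma)}\eta E_1V_\sigma .
\end{equation}
Finally, $F|_{\sigma=1}$ and $\mu^{-1}F|_{\sigma=0}$ are the left-hand sides of \eqref{eq:bc} composed with $X$. We have proved the following.

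\begin{lem}\label{lem:transform}
The pair $(H,v)$ satisfies the two equations in \eqref{eq:system} and the conditions \eqref{eq:bc} if and only if $E_1$, $E_2$, $F|_{\sigma=0}$ and $F|_{\sigma=1}$ vanish. If all space-time derivatives of $e_H$, $e_v$ and the left-hand sides of \eqref{eq:bc} vanish at $t=0$, then the same holds for these four functions.
\end{lem}

\section{Picard iteration for the transformed problem}\label{sec:picard}

We abbreviate $\rH^k=\rH^k(\T^2)$ and $\rL^2_\sigma\rH^k=\rL^2(0,1;\rH^k)$, and similarly for other spaces in $\sigma$. We will seek $\eta$ in $\rH^3$ and $V$ in $\rL^2_\sigma\rH^3\cap\rH^1_\sigma\rH^2$. At this level \eqref{eq:E1} only places $\eta_t$ in $\rH^2$, and our first task is to recover the missing derivative.

\subsection{The averaged viscous flux}

Let $(H,v)$ be as in Section~\ref{sec:transformation}. We identify $\R^2$ with $\C$ and set
\begin{equation*}
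 \partial_\C=\partial_{x_1}+i\partial_{x_2},\quad \D_\C=\D_1+i\D_2
 \ \text{ and }\
 q=(\mu+\mu')\divH v+i\mu(\partial_{x_1}v_2-\partial_{x_2}v_1).
\end{equation*}
Then $\partial_\C q=\mu\DeltaH v+\mu'\nablaH\divH v=\mathcal Lv-\mu\partial_z^2v$. We multiply by $H-z$, integrate in $z$, and integrate the last term by parts. Since the weight vanishes at the surface, this gives
\begin{equation}\label{eq:gain}
 \partial_\C\int_0^H(H-z)q\dd z
 =\int_0^H(H-z)\mathcal Lv\dd z+(\partial_\C H)\int_0^Hq\dd z-\mu[v]_{z=0}^{z=H}+\mu H\partial_zv|_{z=0}.
\end{equation}
For a solution, the last term vanishes and the momentum equation replaces $\mathcal Lv$ by first order terms. The right-hand side then contains no second derivatives of $v$ or $H$.

To write this in the new variables, we define
\begin{equation*}
 \begin{gathered}
 Q=(\mu+\mu')\tr G+i\mu(G_{21}-G_{12}),\qquad Z=\eta^2\,\overline{(1-\sigma)Q},\\
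 R=\frac{\eta^3}2\overline{(1-\sigma)\cC}+\eta(\D_\C\eta)\overline Q-\mu[V]_{\sigma=0}^{\sigma=1}.
 \end{gathered}
\end{equation*}
By \eqref{eq:visc} and \eqref{eq:E2} we have $(\mathcal Lv)\circ\phi=\frac\eta2((1-\sigma)V_t+\cC-E_2)$. Thus \eqref{eq:gain} and \eqref{eq:E1} read
\begin{equation}\label{eq:gain2}
 \D_\C Z=R+\frac{\eta^3}2\overline{(1-\sigma)^2V_t}-\frac{\eta^3}2\overline{(1-\sigma)E_2}+\eta F|_{\sigma=0}
 \ \text{ and }\
 E_1=\eta_t+\frac{\re Z}{(\mu+\mu')\eta}.
\end{equation}

The operator $1+\partial_\C$ has the symbol $1-2\pi k_2+2\pi ik_1$, whose modulus is comparable to $1+|k|$ on $\mathbb Z^2$. It is therefore an isomorphism from $\rH^3$ onto $\rH^2$. Since $\rH^2$ is a Banach algebra embedded in $\rC(\T^2)$, there is $\delta_0>0$ such that for $\|\xi\|_{\rH^3}<\delta_0$ we have $|\nablaH\xi|\leq\frac12$ and
\begin{equation*}
 \cP=(1+\D_\C)^{-1}\in\mathcal L(\rH^2,\rH^3)
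\end{equation*}
exists and depends smoothly on $\xi\in\rH^3$. For such $\xi$, the first identity in \eqref{eq:gain2} becomes
\begin{equation}\label{eq:gain3}
 \cP\Bigl(Z+R+\frac{\eta^3}2\overline{(1-\sigma)^2V_t}\Bigr)
 =Z+\cP\Bigl(\frac{\eta^3}2\overline{(1-\sigma)E_2}-\eta F|_{\sigma=0}\Bigr).
\end{equation}
We will replace $Z$ in the height equation by the left-hand side of \eqref{eq:gain3}.

\subsection{The evolution equation in fixed spaces}

Let $\Lambda=1-\varepsilon\DeltaH$, where $\varepsilon\in(0,1]$ will be fixed in Section~\ref{sec:coercivity}. Let $\cV$ and $\cH$ be the Hilbert spaces of $\R^2$-valued functions on $\Omega$ with the norms
\begin{equation*}
 \|W\|_\cV=\|\Lambda W\|_{\rH^1(\Omega)}\ \text{ and }\
 \|W\|_\cH=\|\sqrt{1-\sigma}\,\Lambda W\|_{\rL^2(\Omega)} .
\end{equation*}
Thus $\cV=\rL^2_\sigma\rH^3\cap\rH^1_\sigma\rH^2$. Smooth functions on $\overline\Omega$ are dense in both spaces, and the inner product of $\cH$ gives the embeddings $\cV\hookrightarrow\cH\hookrightarrow\cV^*$. We write $\Phi=(\xi,\eta)$ and $u=(\Phi,V)$, and set
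\begin{equation*}
 \cG=\rH^3(\T^2)^3,\quad \cU=\cG\times\cV\ \text{ and }\
 \cO=\{u\in\cU\mid\|\xi\|_{\rH^3}<\delta_0,\ \min\eta>0\}.
\end{equation*}

The formulas for $G,S,F,m,\cC,Q,Z,R$ contain no time derivatives and make sense for $u\in\cO$. Indeed, $\eta^{\pm1}$, $\D\eta$ and the coefficients of $\D$ lie in $\rH^2$, and multiplication is bounded from $\rH^2\times\rH^k$ to $\rH^k$ for $k=1,2$. Moreover, $V$ and $m$ lie in $\rC([0,1];\rH^2)$, while $\D V$ and $V_\sigma$ lie in $\rL^2_\sigma\rH^2$. Hence
\begin{equation}\label{eq:spaces}
 G,S,F,\cC,Q\in\rL^2_\sigma\rH^2,\quad \D\cdot(\eta S)\in\rL^2_\sigma\rH^1,\quad Z,R\in\rH^2
 \ \text{ and }\ \overline V\in\rH^3 .
\end{equation}
Each of these depends smoothly on $u\in\cO$, because it is built from bounded multilinear maps and inversion in a Banach algebra. For $U\in\cH$ and $\psi\in\cV$ we define
\begin{equation*}
 \begin{gathered}
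 K(u)=\Bigl(\overline V,\ -\frac{\re\cP(Z+R)}{(\mu+\mu')\eta}\Bigr),\qquad
 M(u)U=\Bigl(0,\ -\frac{\re\cP\bigl(\eta^3\,\overline{(1-\sigma)^2U}\bigr)}{2(\mu+\mu')\eta}\Bigr),\\
 \langle N(u),\psi\rangle=\int_\Omega\Lambda\Bigl(\frac2{\eta^2}\D\cdot(\eta S)-\cC\Bigr)\cdot\Lambda\psi
 -\int_\Omega\Lambda\Bigl(\frac{2F}{\eta^2}\Bigr)\cdot\Lambda\psi_\sigma .
 \end{gathered}
\end{equation*}
The first integral denotes the duality of $\rL^2_\sigma\rH^{-1}$ and $\rL^2_\sigma\rH^1$. By \eqref{eq:spaces} and the mapping property of $\cP$, the maps
\begin{equation}\label{eq:maps}
 K\colon\cO\to\cG,\quad M\colon\cO\to\mathcal L(\cH,\cG)\ \text{ and }\ N\colon\cO\to\cV^*
\end{equation}
are smooth. The residual of a curve $u$ in $\cO$ is
\begin{equation*}
 \cR(u)=(\cR_1(u),\cR_2(u))=\bigl(\Phi_t-K(u)-M(u)V_t,\ V_t-N(u)\bigr).
\end{equation*}
The translations $\tau_af(y)=f(y+a)$, $a\in\R^2$, act isometrically on all these spaces and preserve $\cO$. They commute with $\cR$, since no formula depends explicitly on $y$.

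Now let $u$ be the transform of a smooth pair, with values in $\cO$. From \eqref{eq:gain2}, \eqref{eq:gain3} and an integration by parts in $\sigma$, we find for smooth $\psi$ that
\begin{equation*}
 \begin{aligned}
 \cR_1(u)&=\Bigl(0,\ E_1+\frac1{(\mu+\mu')\eta}\re\cP\Bigl(\frac{\eta^3}2\overline{(1-\sigma)E_2}-\eta F|_{\sigma=0}\Bigr)\Bigr),\\
 \langle\cR_2(u),\psi\rangle&=\int_\Omega E_2\cdot\Lambda^2\psi+\int_{\T^2}\Bigl[\frac{2F}{\eta^2}\cdot\Lambda^2\psi\Bigr]_{\sigma=0}^{\sigma=1}.
 \end{aligned}
\end{equation*}
The operator $\Lambda^2$ is a bijection of $\rC^\infty(\overline\Omega)$. So $\cR_2(u)=0$ means exactly that $E_2$ and both boundary values of $F$ vanish, and in that case $\cR_1(u)=(0,E_1)$. Together with Lemma~\ref{lem:transform}, this proves the next statement.

\begin{lem}\label{lem:equivalence}
Let $(H,v)$ be a smooth pair whose transform $u$ takes values in $\cO$.
\begin{enumerate}
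\item[(i)] The pair satisfies the two equations in \eqref{eq:system} and the conditions \eqref{eq:bc} if and only if $\cR(u)=0$.
\item[(ii)] If all space-time derivatives of $e_H$, $e_v$ and the left-hand sides of \eqref{eq:bc} vanish at $t=0$, then the smooth curve $\cR(u)$ in $\cG\times\cV^*$ vanishes to infinite order at $t=0$.
\end{enumerate}
\end{lem}

\subsection{The basic energy estimate}\label{sec:coercivity}

Let $H_0>0$ and $v_0$ be smooth, and put
\begin{equation*}
 u_0=(0,H_0,V_0)\in\cO\quad\text{with }V_0(y,\sigma)=v_0(y,\sigma H_0(y)).
\end{equation*}
For $\Phi=(0,H_0)$ the quantities $G,S,F$ are linear in the velocity. We denote their values at a smooth $W$ by $G[W],S[W],F[W]$. Then
\begin{equation}\label{eq:DN}
 -\langle D_VN(u_0)W,W\rangle=\mathfrak a(W,\Lambda^2W)+\int_\Omega\Lambda\bigl(D_V\cC(u_0)W\bigr)\cdot\Lambda W,
\end{equation}
where
\begin{equation*}
 \mathfrak a(W,\psi)=\int_\Omega H_0S[W]:\nablaH\Bigl(\frac{2\psi}{H_0^2}\Bigr)+\frac2{H_0^2}F[W]\cdot\psi_\sigma .
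\end{equation*}
By \eqref{eq:chain} and \eqref{eq:SF},
\begin{equation*}
 \mathfrak a(W,W)=\int_\Omega\frac2{H_0}\Bigl(S[W]:G[W]+\frac\mu{H_0^2}|W_\sigma|^2\Bigr)
 +\int_\Omega H_0\bigl(S[W]\nablaH(2H_0^{-2})\bigr)\cdot W .
\end{equation*}
Splitting a $2\times2$ matrix into its trace and its trace-free part shows that
$\mathbb S(G):G\geq\frac12\min(\mu,\mu')|G+G^\top|^2$. Korn's inequality \cite{Nitsche} states that
\begin{equation*}
 \|Y\|_{\rH^1}\leq C\bigl(\|\nabla Y+(\nabla Y)^\top\|_{\rL^2}+\|Y\|_{\rL^2}\bigr)
\end{equation*}
for vector fields on a bounded Lipschitz domain in $\R^3$. We apply it to $Y(x,z)=(W(x,z/H_0(x)),0)$ on a period cell of $\Omega_{H_0}$. With Young's inequality for the last integral, we get
\begin{equation}\label{eq:korn}
 \mathfrak a(W,W)\geq c_0\|W\|_{\rH^1(\Omega)}^2-C\|W\|_{\rL^2(\Omega)}^2,\qquad c_0>0 .
\end{equation}

The form $\mathfrak a$ is a finite sum of terms $\int_\Omega k\,\partial^\alpha W_j\,\partial^\beta\psi_l$ with $|\alpha|,|\beta|\leq1$ and smooth coefficients $k$ independent of $\varepsilon$. The commutator $[\Lambda,k]f=-\varepsilon(2\nablaH k\cdot\nablaH f+f\DeltaH k)$ satisfies
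$\|[\Lambda,k]f\|_{\rL^2}\leq C\sqrt\varepsilon\,\|\Lambda f\|_{\rL^2}$ by Plancherel's theorem. Moving one factor $\Lambda$ to the first argument therefore gives
\begin{equation*}
 |\mathfrak a(W,\Lambda^2W)-\mathfrak a(\Lambda W,\Lambda W)|\leq C_1\sqrt\varepsilon\,\|W\|_\cV^2
\end{equation*}
with $C_1$ independent of $\varepsilon$. We fix $\varepsilon$ so that $C_1\sqrt\varepsilon\leq c_0/2$.

By \eqref{eq:spaces}, the last term in \eqref{eq:DN} is at most $C\|W\|_\cV\|\Lambda W\|_{\rL^2(\Omega)}$ in absolute value. Splitting the $\sigma$-integral at $1-\kappa$ and using $\rH^1(0,1)\hookrightarrow\rL^\infty(0,1)$ gives
\begin{equation*}
 \|\Lambda W\|_{\rL^2(\Omega)}^2\leq C\kappa\|W\|_\cV^2+\kappa^{-1}\|W\|_\cH^2\qquad(0<\kappa<1).
\end{equation*}
We combine these bounds with \eqref{eq:korn} for $\Lambda W$, use Young's inequality and take $\kappa$ small. By density, this proves the following.

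\begin{lem}[G{\aa}rding inequality]\label{lem:garding}
There are $c,C>0$ such that
\begin{equation*}
 -\langle D_VN(u_0)W,W\rangle\geq c\|W\|_\cV^2-C\|W\|_\cH^2\quad\text{for all }W\in\cV .
\end{equation*}
\end{lem}

\subsection{Construction of the smooth solution map}

This subsection uses only the smoothness of the maps \eqref{eq:maps}, Lemma~\ref{lem:garding}, and the following theorem of Lions \cite[Chapter~IV]{Lions}, \cite[Chapter~3]{LM}. Let $T\leq1$, and let $A\in\rC([0,T];\mathcal L(\cV,\cV^*))$ satisfy $\langle A(t)W,W\rangle\geq c\|W\|_\cV^2-C\|W\|_\cH^2$. Then $U\mapsto(U_t+AU,U(0))$ is an isomorphism from
\begin{equation*}
 \mathbb W=\rL^2(0,T;\cV)\cap\rH^1(0,T;\cV^*)\hookrightarrow\rC([0,T];\cH)
\end{equation*}
onto $\rL^2(0,T;\cV^*)\times\cH$, and
\begin{equation}\label{eq:lions}
 \|U\|_{\rL^2(0,T;\cV)}\leq C'\bigl(\|U_t+AU\|_{\rL^2(0,T;\cV^*)}+\|U(0)\|_\cH\bigr),
\end{equation}
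where $C'$ depends only on $c$ and $C$.

Assume that $U_0:=N(u_0)$ belongs to $\cH$. We consider data
\begin{equation*}
 d=(u_*,U_*,r)\in\cO\times\cH\times\rC^1([0,1];\cG\times\cV^*),\qquad r=(r_1,r_2),
\end{equation*}
and call $d$ \emph{admissible} if $U_*=N(u_*)+r_2(0)$. We want to solve
\begin{equation}\label{eq:abstract}
 \cR(u)=r,\quad u(0)=u_*,\quad u\in\rH^1(0,T;\cU)\ \text{ with values in }\cO .
\end{equation}
For admissible $d$, we claim that \eqref{eq:abstract} is equivalent to the following system for $u\in\rC([0,T];\cO)$ and $U\in\mathbb W$:
\begin{align}
 u(t)&=u_*+\int_0^t\bigl(K(u)+M(u)U+r_1,\ U\bigr)\dd s,\label{eq:ode}\\
 U_t+A(u)U&=D_\Phi N(u)\bigl(K(u)+r_1\bigr)+\partial_tr_2,\qquad U(0)=U_*.\label{eq:linear}
\end{align}
Here $A(u)=-D_VN(u)-D_\Phi N(u)M(u)$. Indeed, if $u$ solves \eqref{eq:abstract}, then $U=V_t=N(u)+r_2$ lies in $\mathbb W$, and the chain rule gives \eqref{eq:linear}. Conversely, \eqref{eq:ode} gives $u\in\rH^1(0,T;\cU)$, $V_t=U$ and $\cR_1(u)=r_1$. Then \eqref{eq:linear} says that $U-N(u)-r_2$ is constant in time, and this constant is zero by admissibility.

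Since $M(u_0)$ is bounded on $\cH$, we have $|\langle D_\Phi N(u_0)M(u_0)W,W\rangle|\leq C\|W\|_\cH\|W\|_\cV$. Hence $A(u_0)$ satisfies a G{\aa}rding inequality by Lemma~\ref{lem:garding}. By continuity there is a closed ball $\mathbb B\subset\cO$ of radius $2\delta$ about $u_0$ on which $A$ satisfies such an inequality uniformly, and on which $K,M,N$ and their first two derivatives are bounded. Let $\mathcal D$ be the open set of all data, admissible or not, with
\begin{equation*}
 \|u_*-u_0\|_\cU<\delta/2,\quad\|U_*-U_0\|_\cH<1\ \text{ and }\ \|r\|_{\rC^1}<1 .
\end{equation*}

For $u\in\rC([0,T];\mathbb B)$ and $d\in\mathcal D$, let $U[u]$ be the solution of the linear problem \eqref{eq:linear}. Let $\Gamma(u,d)$ be the right-hand side of \eqref{eq:ode} with $U=U[u]$. Below, $\|\cdot\|_\infty$ is the norm of $\rC([0,T];\cU)$, and $C$ is independent of $T\leq1$ and $d$. We apply \eqref{eq:lions} to $U[u]$, and then to $U[u]-U[\tilde u]$. This difference vanishes at $t=0$, and its image under $\partial_t+A(u)$ is $(A(\tilde u)-A(u))U[\tilde u]$ plus the difference of the right-hand sides in \eqref{eq:linear}. We obtain
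\begin{equation*}
 \|U[u]\|_{\rL^2(0,T;\cV)}\leq C\ \text{ and }\ \|U[u]-U[\tilde u]\|_{\rL^2(0,T;\cV)}\leq C\|u-\tilde u\|_\infty .
\end{equation*}
The Cauchy--Schwarz inequality in time now yields
\begin{equation*}
 \|\Gamma(u,d)-u_*\|_\infty\leq C\sqrt T\ \text{ and }\
 \|\Gamma(u,d)-\Gamma(\tilde u,d)\|_\infty\leq C\sqrt T\,\|u-\tilde u\|_\infty .
\end{equation*}
Fix $T$ with $C\sqrt T\leq\frac12\min(\delta,1)$. Then $\Gamma(\cdot,d)$ is a contraction of $\rC([0,T];\mathbb B)$, and its fixed point $\mathcal S(d)$ stays within distance $\delta$ of $u_0$.

The map $\Gamma$ is smooth on the interior of its domain. Indeed, composition with a smooth map is smooth on spaces of continuous curves, and the inverse of Lions' isomorphism depends smoothly on $A$. Since $\|D_u\Gamma\|\leq\frac12$, the implicit function theorem shows that $\mathcal S$ is smooth.

Finally, let $d\in\mathcal D$ be admissible and let $\tilde u$ solve \eqref{eq:abstract} on $[0,T']$ with $T'\leq T$. Up to the first time at which it reaches $\partial\mathbb B$, it is a fixed point of the same contraction on a shorter interval, so it equals $\mathcal S(d)$. As $\mathcal S(d)$ never reaches $\partial\mathbb B$, the two agree on $[0,T']$. We have proved the following result.

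\begin{prop}[Smooth solution map]\label{prop:map}
Let $H_0>0$ and $v_0$ be smooth, and suppose that $U_0=N(u_0)\in\cH$. There are $T>0$, an open neighborhood $\mathcal D$ of $(u_0,U_0,0)$ and a smooth map $\mathcal S\colon\mathcal D\to\rC([0,T];\cU)$ with the following property. For admissible $d\in\mathcal D$ and $0<T'\leq T$, the restriction of $\mathcal S(d)$ is the unique solution of \eqref{eq:abstract} on $[0,T']$.
\end{prop}

\section{Nonlinear existence and uniqueness}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Existence in $\cU$.} Extend each $v_j$ smoothly to $\T^2\times\R$. Borel's lemma, which provides a smooth function with any prescribed sequence of smooth time derivatives at $t=0$, gives $H^\app$ and $v^\app$ with derivatives $H_j$ and $v_j$. For this pair, all time derivatives of $e_H$ and $e_v$ vanish at $t=0$ on $\T^2$ and in $\Omega_{H_0}$, respectively, because this is the recursion that defines $H_j$ and $v_j$. Hence all their space-time derivatives vanish there, up to the boundary. By Assumption~\ref{asu} the same holds for the left-hand sides of \eqref{eq:bc}.

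On some interval $(-t_0,t_0)$ the transform $u^\app$ of this pair takes values in $\cO$, and $u^\app(0)=u_0$. By Lemma~\ref{lem:equivalence}(ii), $\cR(u^\app)$ vanishes to infinite order at $t=0$. In particular $N(u_0)=V^\app_t(0)\in\cH$. Proposition~\ref{prop:map} gives a solution $u=\mathcal S(u_0,U_0,0)$ of $\cR(u)=0$ on $[0,T]$ with $u(0)=u_0$.

\smallskip
\emph{Smoothness in $t$ and $y$.} Extend $u$ by $u^\app$ to $(-t_0,0)$. The extension is continuous at $t=0$, so it is locally of class $\rH^1$ in time. It satisfies $\cR(u)=r$, where
\begin{equation*}
 r(t)=\cR(u^\app)(t)\ \text{ for }t\leq0\quad\text{and}\quad r(t)=0\ \text{ for }t\geq0 .
\end{equation*}
The map $(t,a)\mapsto\tau_au^\app(t)\in\cO$ is smooth. Hence so is $(t,a)\mapsto\tau_a\cR(u^\app)(t)=\cR(\tau_au^\app)(t)$, and this map vanishes to infinite order on $\{t=0\}$. It follows that $(t,a)\mapsto\tau_ar(t)$ is smooth. The data
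\begin{equation*}
 d(\lambda,a)=\bigl(\tau_au^\app(-\lambda),\ \tau_aV_t^\app(-\lambda),\ \tau_ar(\cdot-\lambda)\bigr)
\end{equation*}
therefore depend smoothly on $(\lambda,a)$, and $d(0,0)=(u_0,U_0,0)$. For some $\lambda_0>0$ they belong to $\mathcal D$ and are admissible whenever $0<\lambda<\lambda_0$ and $|a|<\lambda_0$. By translation invariance, $t\mapsto\tau_au(t-\lambda)$ solves \eqref{eq:abstract} with these data. Uniqueness gives
\begin{equation*}
 \tau_au(t-\lambda)=\mathcal S(d(\lambda,a))(t)\qquad\text{for }0\leq t\leq T .
\end{equation*}
For fixed $t$ the right-hand side is smooth in $(\lambda,a)$. Every $s\in[0,T)$ has the form $t-\lambda$ with $t\in[0,T]$ and $0<\lambda<\lambda_0$. Thus $(s,a)\mapsto\tau_au(s)\in\cU$ is smooth near each point of $[0,T)\times\{0\}$. Evaluation at a point $y$ is bounded from $\cU$ to $\R^3\times\rH^1(0,1)^2$. After decreasing $T$, we conclude that $\Phi$ is smooth on $[0,T]\times\T^2$ and that $V\in\mathcal X^1$, where
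\begin{equation*}
 \mathcal X^j=\rC^\infty\bigl([0,T]\times\T^2;\rH^j(0,1)\bigr).
\end{equation*}

\smallskip
\emph{Smoothness in $\sigma$.} Testing $\cR_2(u)=0$ with $\Lambda^{-2}\psi$, $\psi\in\rC_c^\infty(\Omega)^2$, gives
\begin{equation*}
 F_\sigma=\frac{\eta^2}2\bigl((1-\sigma)V_t+\cC\bigr)-\D\cdot(\eta S)
\end{equation*}
in the sense of distributions. Suppose that $V\in\mathcal X^j$ with $j\geq1$. The right-hand side contains at most one $\sigma$-derivative in each term, and $\rH^j(0,1)\cdot\rH^{j-1}(0,1)\subset\rH^{j-1}(0,1)$. So $F$ and $F_\sigma$ lie in $\mathcal X^{j-1}$, that is, $F\in\mathcal X^j$. By \eqref{eq:chain} and \eqref{eq:SF},
\begin{equation*}
 \Bigl(\mu\bigl(1+\sigma^2|\D\eta|^2\bigr)I_2+\mu'\sigma^2\,\D\eta\otimes\D\eta\Bigr)V_\sigma
 =\eta\bigl(F+\sigma\,\mathbb S(\D V)\D\eta\bigr).
\end{equation*}
The matrix on the left is smooth and positive definite. Hence $V_\sigma\in\mathcal X^j$ and $V\in\mathcal X^{j+1}$. By induction, $V$ is smooth on $[0,T]\times\overline\Omega$.

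The equation $\cR_1(u)=0$ contains $\xi_t=\overline V$. By Section~\ref{sec:transformation}, $u$ is thus the transform of a smooth pair $(H,v)$ with initial values $(H_0,v_0)$. This pair solves \eqref{eq:system}--\eqref{eq:bc} by Lemma~\ref{lem:equivalence}(i). Decreasing $T$ once more ensures that $H\geq\frac12\min H_0$.

\smallskip
\emph{Uniqueness.} Consider two smooth solutions on $[0,T]$ with positive heights and the same data. Let $t_*$ be the largest time such that they agree on $[0,t_*]$, and suppose that $t_*<T$. The system is autonomous, so we may take $t_*$ as the initial time and form $u_0$ from the common values at that time. On a short interval both transforms take values in $\cO$, and by Lemma~\ref{lem:equivalence}(i) both solve $\cR(u)=0$ with $u(0)=u_0$. In particular $N(u_0)=V_t(0)\in\cH$. By Proposition~\ref{prop:map} the transforms agree for a short time, and hence so do the two solutions. This contradicts the choice of $t_*$.
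\end{proof}

\begin{thebibliography}{99}

\bibitem{Alinhac} S.~Alinhac, \emph{Existence d'ondes de rar\'efaction pour des syst\`emes quasi-lin\'eaires hyperboliques multidimensionnels}, Comm. Partial Differential Equations \textbf{14} (1989), 173--230.

\bibitem{Angenent} S.~B.~Angenent, \emph{Nonlinear analytic semiflows}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{115} (1990), 91--107.

\bibitem{CT} C.~Cao and E.~S.~Titi, \emph{Global well-posedness of the three-dimensional viscous primitive equations of large scale ocean and atmosphere dynamics}, Ann. of Math. \textbf{166} (2007), 245--267.

\bibitem{CS} D.~Coutand and S.~Shkoller, \emph{Well-posedness in smooth function spaces for the moving-boundary three-dimensional compressible Euler equations in physical vacuum}, Arch. Ration. Mech. Anal. \textbf{206} (2012), 515--616.

\bibitem{Danchin} R.~Danchin, \emph{A Lagrangian approach for the compressible Navier--Stokes equations}, Ann. Inst. Fourier \textbf{64} (2014), 753--791.

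\bibitem{EPS} J.~Escher, J.~Pr\"uss and G.~Simonett, \emph{A new approach to the regularity of solutions for parabolic equations}, in: Evolution Equations, Lecture Notes in Pure and Appl. Math. \textbf{234}, Dekker, 2003, 167--190.

\bibitem{GWW} G.~Gui, C.~Wang and Y.~Wang, \emph{Local well-posedness of the vacuum free boundary of 3-D compressible Navier--Stokes equations}, Calc. Var. Partial Differential Equations \textbf{58} (2019), Paper No.~166.

\bibitem{HIRZ} M.~Hieber, Y.~Iida, A.~Roy and T.~Z\"ochling, \emph{The Lagrangian approach to the compressible primitive equations}, arXiv:2502.03630.

\bibitem{Hoff} D.~Hoff, \emph{Global solutions of the Navier--Stokes equations for multidimensional compressible flow with discontinuous initial data}, J. Differential Equations \textbf{120} (1995), 215--254.

\bibitem{JM} J.~Jang and N.~Masmoudi, \emph{Well-posedness of compressible Euler equations in a physical vacuum}, Comm. Pure Appl. Math. \textbf{68} (2015), 61--111.

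\bibitem{Lindblad} H.~Lindblad, \emph{Well posedness for the motion of a compressible liquid with free surface boundary}, Comm. Math. Phys. \textbf{260} (2005), 319--392.

\bibitem{Lions} J.-L.~Lions, \emph{\'Equations diff\'erentielles op\'erationnelles et probl\`emes aux limites}, Springer, 1961.

\bibitem{LM} J.-L.~Lions and E.~Magenes, \emph{Non-Homogeneous Boundary Value Problems and Applications}, Vol.~I, Springer, 1972.

\bibitem{LTW} J.-L.~Lions, R.~Temam and S.~Wang, \emph{New formulations of the primitive equations of atmosphere and applications}, Nonlinearity \textbf{5} (1992), 237--288.

\bibitem{LT} X.~Liu and E.~S.~Titi, \emph{Local well-posedness of strong solutions to the three-dimensional compressible primitive equations}, Arch. Ration. Mech. Anal. \textbf{241} (2021), 729--764; arXiv:1806.09868.

\bibitem{LTX} X.~Liu, E.~S.~Titi and Z.~Xin, \emph{Asymptotic stability of the equilibrium for the free boundary problem of a compressible atmospheric primitive model with physical vacuum}, arXiv:2406.19259.

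\bibitem{Nitsche} J.~A.~Nitsche, \emph{On Korn's second inequality}, RAIRO Anal. Num\'er. \textbf{15} (1981), 237--248.

\bibitem{Phillips} N.~A.~Phillips, \emph{A coordinate system having some special advantages for numerical forecasting}, J. Meteorol. \textbf{14} (1957), 184--185.

\bibitem{Z} T.~Z\"ochling, \emph{Local smooth solutions of the free-boundary compressible primitive equations with physical vacuum}, arXiv:2609.18387.

\end{thebibliography}
\end{document}
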